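# Beyond the correlation coefficient: mutual information and maximal correlation of interference in ALOHA networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganti and Haenggi computed the correlation coefficient of the interference at two space-time points of a Poisson ALOHA network. It degenerates for singular path loss, and they suggested mutual information as a replacement. We determine the long-distance asymptotics, with exact constants, of the mutual information and of the largest correlation between arbitrary functions of the two interferences. The results cover bounded and singular path loss and general fading with a finite second moment. For singular path loss we also find the sharp short-distance behaviour of the maximal correlation.

## 1. Model and previous results

Let Φ be a Poisson process of intensity λ in $\mathbb R^d$. Let $\alpha>d$ and $\delta=d/\alpha$. The path loss $g(x)=g(|x|)$ is measurable and satisfies
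$$0\le g(t)\le Ct^{-\alpha},\qquad g\text{ is }C^1\text{ for large }t,\qquad g'(t)\sim-\alpha t^{-\alpha-1}\quad(t\to\infty).$$
Examples are $t^{-\alpha}$, $g_\epsilon(t)=1/(\epsilon+t^\alpha)$ and $\min(1,t^{-\alpha})$.

The fading $h\ge0$ has $Eh=1$ and $Eh^2<\infty$. Let $H$ be the product of $h$ and an independent Bernoulli($p$) variable, with $0<p\le1$. The interferences at $u$ and $v$ in two different slots are
$$X=\sum_{x\in\Phi}H_x\,g(x-u),\qquad Y=\sum_{x\in\Phi}H'_x\,g(x-v),$$
where all marks are independent copies of $H$. Put $r=|u-v|$. Two receivers in the same slot are covered by replacing $(\lambda,p)$ with $(\lambda p,1)$.

We study the mutual information $I(X;Y)$, in nats, and the maximal correlation
$$\rho(r)=\sup_{f,\tilde f}\operatorname{Corr}\big(f(X),\tilde f(Y)\big),$$
where the supremum is over functions of finite positive variance.

**Previous results.** For bounded $g$, Ganti and Haenggi [1] proved
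$$\operatorname{Corr}(X,Y)=\frac{p\int g(x-u)g(x-v)\,dx}{Eh^2\int g(x)^2\,dx}.\tag{1}$$
For $g_\epsilon$ and $r>0$ this tends to zero as $\epsilon\to0$. They called this an artifact and suggested mutual information instead. The closest later results are the following.

- Formula (1) was extended to correlated traffic, block fading and mobility [2], and to non-Poisson networks [3].
- Joint success probabilities were computed for Rayleigh and Nakagami fading [4–6]. These concern particular test functions of exponential type.
- Baccelli and Biswas [7] proved that singular power-law shot noise at distinct points becomes independent in the high-density limit, which by scaling is the long-distance limit. Their theorem gives convergence in distribution, with no rate.
- Chang and Chen [8] computed the maximal correlation of bivariate stable vectors and of Lévy processes. For $g(t)=t^{-\alpha}$, their first result specializes to
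$$\rho(0)=\kappa:=\frac{(EH^{\delta/2})^2}{EH^\delta}=p\,\frac{(Eh^{\delta/2})^2}{Eh^\delta}.$$
For $r>0$ the pair is not stable. Their second result then gives an upper bound which, by scale invariance, does not decay with $r$.

For heavy-tailed moving averages, upper bounds on covariances of suitable functions are also known [9, 10]. To my knowledge, neither the decay exponent nor the leading constant of $I(X;Y)$ or $\rho(r)$ was known.

## 2. New results

Let μ be the law of $X$ and let φ be its density, which is smooth by (4) below. Write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\mu)$. Define
$$a=\lambda\,\partial_\lambda\log\varphi,\qquad b=-\partial_x\log\varphi.$$
These are the scores of $X$ for the logarithm of the node density and for an additive noise level. Their Fisher information matrix has entries $J_{aa}=\langle a,a\rangle$, $J_{ab}=\langle a,b\rangle$ and $J_{bb}=\langle b,b\rangle$.

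**Theorem 1 (long distance).** The scores $a,b$ are nonzero elements of $L^2(\mu)$. As $r\to\infty$:

(i) For every $p$ and every fading law above,
$$I(X;Y)\sim p^2\big(J_{aa}J_{bb}+J_{ab}^2\big)\,r^{-2\alpha}.$$

(ii) Suppose $H$ is not constant, that is, $p<1$ or there is fading. Uniformly over all $f,\tilde f\in L^2(\mu)$ of variance at most 1,
$$\operatorname{Cov}\big(f(X),\tilde f(Y)\big)=p\,r^{-\alpha}\big(\langle f,a\rangle\langle\tilde f,b\rangle+\langle f,b\rangle\langle\tilde f,a\rangle\big)+o(r^{-\alpha}).$$
Consequently
$$\rho(r)\sim p\big(\sqrt{J_{aa}J_{bb}}+|J_{ab}|\big)\,r^{-\alpha}.$$

For bounded $g$, taking $f(x)=\tilde f(x)=x$ recovers the long-distance form of (1). No smoothness is required of $f,\tilde f$, and they may depend on $r$. Thus (ii) also gives the correlation of outage events under general fading, uniformly in the thresholds.

**Corollary 2 (singular path loss).** Let $g(t)=t^{-\alpha}$ and $\Lambda=\lambda p\,v_d\,\Gamma(1-\delta)Eh^\delta$, where $v_d$ is the volume of the unit ball. There are positive constants $A_\delta,B_\delta$, depending only on δ, such that
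$$I(X;Y)\sim A_\delta\,p^2\Lambda^{-2/\delta}r^{-2\alpha},\qquad \rho(r)\sim B_\delta\,p\,\Lambda^{-1/\delta}r^{-\alpha},$$
the latter for nonconstant $H$. Moreover $A_{1/2}=120$ and $B_{1/2}=6+2\sqrt{21}$. In the plane, with $\alpha=4$ and Rayleigh fading,
$$I(X;Y)\sim\frac{1920}{\pi^8\lambda^4p^2\,r^8},\qquad \rho(r)\sim\frac{24+8\sqrt{21}}{\pi^4\lambda^2p\,r^4}.$$

Since $\delta<1$ and $Eh^\delta\le1$, adding fading or lowering $p$ *increases* the long-distance dependence in this model. Both changes decrease the coefficient (1).

**Theorem 3 (short distance).** Let $g(t)=t^{-\alpha}$, $d\ge2$, and let $H$ be nonconstant. Let $\sigma^2$ be the variance of $\log h$ under the tilted law $h^{\delta/2}\,dP/Eh^{\delta/2}$. As $r\to0$,
$$\rho(r)=\kappa\left(1-\frac{\pi^2\sigma^2+o(1)}{\alpha^2\log^2(1/r)}\right).$$

For $d=2$, $\alpha=4$ and Rayleigh fading, $\kappa\approx0.927\,p$. So $\rho(r)$ is close to $0.927\,p$ at short distances, where the singular limit of (1) is zero.

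## 3. Preliminaries

Constants $c,C>0$ depend only on the model and may change from line to line. Put $\gamma=r^{-\alpha}$. Bilinear identities are extended bilinearly to complex functions.

Fix $R\ge1$ such that $-g'(t)\asymp t^{-\alpha-1}$ on $[R,\infty)$, and put $w_0=g(R)$. By a change of variables,
$$\text{the image of }\lambda1_{\{|x|>R\}}dx\text{ under }g\text{ has density}\asymp w^{-1-\delta}\text{ on }(0,w_0).\tag{2}$$

The Lévy measure ν of $X$ is given by $\int F\,d\nu=\lambda\int EF(Hg(x))\,dx$, with the convention $F(0)=0$. By (2),
$$\nu(dt)\ge\nu_0(t)\,dt,\qquad \nu_0(t)=c\,t^{-1-\delta}E[H^\delta;H\ge t/w_0].\tag{3}$$
The function $\nu_0$ is nonincreasing, and $\nu_0(t)\ge ct^{-1-\delta}$ for small $t$. This gives the first of the bounds
$$|\hat\mu(s)|\le Ce^{-c|s|^\delta},\qquad P(X>t)\le\int\min(1,y/t)\,\nu(dy)\le Ct^{-\delta}.\tag{4}$$
The second follows from $g(t)\le Ct^{-\alpha}$.

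For $0<\theta\le1$, let $Z_\theta$ be the interference at intensity $\theta\lambda$. Write $\mu_\theta$ for its law and $\|\cdot\|_\theta$ for the norm of $L^2(\mu_\theta)$.

We use the Fock-space identity and the Poincaré inequality, as proved by Last and Penrose [11]. Let $F,\tilde F$ be square-integrable functionals of a Poisson process with σ-finite intensity measure $m$, and let $D_z$ be the add-one-point difference. Then
$$\operatorname{Cov}(F,\tilde F)=\sum_{n\ge1}\frac1{n!}\int E[D^nF]\,E[D^n\tilde F]\,dm^n,\qquad \operatorname{Var}F\le\int E(D_zF)^2\,m(dz).\tag{5}$$

For bounded $f$, let $f_n(t_1,\dots,t_n)$ be the expected $n$-fold difference of $f$ at $Z_\theta$, with steps $t_1,\dots,t_n$. Thus $f_1(t)=E[f(Z_\theta+t)-f(Z_\theta)]$. By (5),
$$\operatorname{Var}f(Z_\theta)=\sum_{n\ge1}\frac{\theta^n}{n!}\|f_n\|^2_{L^2(\nu^n)}.\tag{6}$$

Finally, let χ be the characteristic function of $H$. The characteristic function of $(X,Y)$ is
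$$\hat P(s,t)=\hat\mu(s)\hat\mu(t)e^{\Delta(s,t)},\qquad \Delta(s,t)=\lambda\int\big(\chi(sg(x-u))-1\big)\big(\chi(tg(x-v))-1\big)dx.$$

We will expand $e^\Delta$ and control every term in $L^2(\mu\otimes\mu)$. The main step is to bound the first term at every intensity $\theta\lambda$, losing only a power of θ.

## 4. The effect of one distant interferer

**Lemma 4.** Put $\eta_\theta=c\,\theta^{1/\delta}$ with $c$ small enough. For bounded measurable $f$, the function $t\mapsto Ef(Z_\theta+t)$ has a bounded continuous derivative, and
$$\Big|\frac d{dt}Ef(Z_\theta+t)\Big|\le C\eta_\theta^{-1}\|f\|_\theta\qquad(0\le t\le\eta_\theta).$$

*Proof.* Let $V$ be the sum of the points of a Poisson process of intensity $3\,dt/t$ on $(0,1)$, a generalized Dickman variable. It has all moments, $V>0$ a.s., and $P(V\le1)>0$.

The Mecke formula gives $E[VF(V)]=3\int_0^1EF(V+t)\,dt$. Hence $V$ has a density $j$ satisfying
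$$xj(x)=3P(x-1<V\le x),\qquad xj'(x)=2j(x)-3j(x-1).\tag{7}$$
In particular $j(x)=cx^2$ on $[0,1]$, and $j\in C^1(\mathbb R)$.

Let $m(x)=P(x-\frac12<V\le x)$ and $x\ge\frac12$. For $y\in(x-\frac12,x]$, (7) gives $j(y)\ge3m(x-\frac12)/x$. Integrating over $y$ yields $m(x-\frac12)\le x\,m(x)$. Therefore $j>0$ on $(0,\infty)$, and for $x\ge3$,
$$P(x-3<V\le x)\le6x^5m(x)\le2x^6j(x).$$
For $x\ge3$ and $y\in[x-1,x]$, (7) also gives $|j'(y)|\le CP(x-3<V\le x)$. Using the explicit form of $j$ on $(0,1]$ and compactness on $[1,3]$, we obtain
$$\sup_{0\le t\le1}|j'(x-t)|\le C(x^{-1}+x^6)\,j(x)\qquad(x>0).$$
Thus $j'$ is integrable. Since $E(V^{-2}+V^{12})<\infty$, Cauchy–Schwarz gives
$$\Big|\frac d{dt}EF(V+t)\Big|\le C\big(EF(V)^2\big)^{1/2}\qquad(0\le t\le1)$$
for bounded $F$.

By (3), $\theta\nu\ge3\,dt/t$ on $(0,\eta_\theta)$. So $Z_\theta$ has the law of $\eta_\theta V+Z'$, with $Z'$ independent of $V$. Apply the last bound conditionally on $Z'$, and use Jensen's inequality. ∎

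**Lemma 5.** For bounded $f$ and $0<w\le w_0$,
$$|Ef_1(Hw)|\le C\theta^{-C}w\,\|f\|_\theta.$$
Moreover $b\in L^2(\mu)$, and for $\theta=1$,
$$Ef_1(Hw)=pw\langle f,b\rangle+o(w)\qquad(w\to0),$$
uniformly over bounded $f$ in the unit ball of $L^2(\mu)$.

*Proof.* Assume $\|f\|_\theta\le1$. Put $\eta=\eta_{\theta/2}$, and let $K$ denote any constant of the form $C\theta^{-C}$.

Write $Z_\theta=Z'+Z''$ with independent summands of law $\mu_{\theta/2}$, and set $f^*(x)=\frac d{dx}Ef(x+Z')$. Lemma 4, applied to $f(x+\cdot)$ at $t=0$, gives $\|f^*\|_{\theta/2}\le K$. Also $f_1'(t)=Ef^*(Z''+t)$. Apply Lemma 4 to $f^*$, and apply (6) to both $f$ and $f^*$. This gives
$$|f_1'(0)|+\sup_{[0,\eta]}|f_1''|+\|f_1\|_{L^2(\nu)}+\|f_1'-f_1'(0)\|_{L^2(\nu)}\le K.\tag{8}$$

*Small jumps.* We have $f_1(0)=0$ and $E[Hw;Hw>\eta]\le w^2EH^2/\eta$. Hence (8) gives
$$\big|E[f_1(Hw);Hw\le\eta]-pwf_1'(0)\big|\le Kw^2.\tag{9}$$

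*Large jumps.* For $t>\eta$, (3) and (8) give
$$f_1(t)^2\le\frac2\eta\int_{t-\eta}^tf_1^2+2\eta\int_{t-\eta}^t(f_1')^2\le K\Big(1+\frac1{\nu_0(t)}\Big).$$
Let $S(y)=P(H\ge y)$. Then $\nu_0(t)\ge cS(t/w_0)/t$, and $y^2S(y)\le EH^2$. As $w\le w_0$, on the event $\{Hw>\eta\}$ we get
$$|f_1(Hw)|\le K\big(1+\sqrt{Hw/S(H)}\big)\le K\big(1+w^{1/2}S(H)^{-3/4}\big).$$
Since $P(S(H)\le s)\le s$, every event $A$ satisfies $E[S(H)^{-3/4};A]\le4P(A)^{1/4}$. With $P_w=P(Hw>\eta)$, it follows that
$$E\big[|f_1(Hw)|;Hw>\eta\big]\le K\big(P_w+w^{1/2}P_w^{1/4}\big).\tag{10}$$
We always have $P_w\le Kw^2$. For fixed θ we have $P_w=o(w^2)$, because $EH^2<\infty$.

Now (9) and (10) prove both estimates, with $f_1'(0)$ in place of $\langle f,b\rangle$. For $\theta=1$, the functional $f\mapsto f_1'(0)$ is bounded on $L^2(\mu)$. Its value at $e^{isx}$ is $is\hat\mu(s)$, the Fourier transform of $-\varphi'$. Its representing function is therefore $b$. ∎

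## 5. Expansion of the joint law

In Sections 5–7 we assume $r>2R$. Put $\Xi=a\otimes b+b\otimes a$.

**Lemma 6.** There is $Q_\theta\in L^2(\mu_\theta\otimes\mu_\theta)$, of norm at most $C\theta^{-C}\gamma$, such that the signed measure $Q_\theta\,\mu_\theta\otimes\mu_\theta$ has Fourier transform $\hat\mu_\theta(s)\hat\mu_\theta(t)\Delta(s,t)$. Moreover $a\in L^2(\mu)$, and $Q_1/\gamma\to p\,\Xi$ in $L^2(\mu\otimes\mu)$ as $r\to\infty$.

*Proof.* Define $(Af)(x)=Ef_1(Hg(x))$. By Jensen's inequality and (6), $A$ extends to an operator from $L^2(\mu_\theta)$ to $L^2(\lambda dx)$ of norm at most $\theta^{-1/2}$.

For $|x|>R$, Lemma 5 shows that $f\mapsto Af(x)$ is represented by some $k_x\in L^2(\mu_\theta)$ with
$$\|k_x\|_\theta\le C\theta^{-C}g(x).$$
For $\theta=1$ it also shows that $k_x/g(x)\to pb$ in $L^2(\mu)$ as $|x|\to\infty$.

Consider the bilinear form $\lambda\int Af(x-u)\,A\tilde f(x-v)\,dx$. On exponentials it equals the required Fourier transform, so it suffices to find its kernel.

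First integrate over the half-space of points closer to $u$ than to $v$. There $|x-v|\ge r/2$, so $\|k_{x-v}\|_\theta\le C\theta^{-C}\gamma$. Put $y=x-u$ and split the half-space in two.

- The ball $|y|\le R$ contributes the image under $A^*\otimes\mathrm{Id}$ of the function $y\mapsto1_{\{|y|\le R\}}k_{y+u-v}$, viewed as an element of $L^2(\lambda dy)\otimes L^2(\mu_\theta)$.
- The rest of the half-space contributes the Bochner integral of $k_y\otimes k_{y+u-v}$ with respect to $\lambda\,dy$.

Both contributions have norm at most $C\theta^{-C}\gamma$, the second because $\int_{|y|>R}g<\infty$.

For $\theta=1$ and fixed $y$, we have $k_{y+u-v}/\gamma\to pb$. By dominated convergence, the sum of the two contributions divided by γ tends to $p\,a_0\otimes b$, where
$$a_0=A^*1_{\{|y|\le R\}}+\lambda\int_{|y|>R}k_y\,dy\in L^2(\mu).$$
Now $\langle f,a_0\rangle=\lambda\int Af$. At $f=e^{isx}$ this equals $\hat\mu(s)\,\lambda\int(\chi(sg)-1)=\lambda\partial_\lambda\hat\mu(s)$. Fourier inversion gives $a_0=a$. The other half-space is symmetric. ∎

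The Fourier transforms of $a\varphi$ and $b\varphi$ computed above show that $a$ and $b$ are nonzero and have mean zero.

**Lemma 7.** For each $n\ge1$ there is $q_n\in L^2(\mu\otimes\mu)$ such that $q_n\,\mu\otimes\mu$ has Fourier transform $\hat\mu(s)\hat\mu(t)\Delta(s,t)^n/n!$, and
$$\|q_n\|_{L^2(\mu\otimes\mu)}\le(Cn^C\gamma)^n.$$
Also $q_1=Q_1$.

*Proof.* We use the projection argument familiar from the Stam–Blachman inequality. Let $\xi_1,\dots,\xi_n$ be independent with law $\mu_{1/n}\otimes\mu_{1/n}$. Their sum has law $\mu\otimes\mu$. Define
$$q_n(z)=\frac1{n!}\,E\Big[\prod_{i=1}^nQ_{1/n}(\xi_i)\ \Big|\ \sum_i\xi_i=z\Big].$$
By independence, the Fourier transform factorizes as claimed. Conditional expectation contracts $L^2$, so the norm of $q_n$ is at most the $n$-th power of the norm of $Q_{1/n}$. Apply Lemma 6. ∎

These bounds are not summable in $n$. We treat the remainder in one way for mutual information and in another for maximal correlation.

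## 6. Proof of Theorem 1(i)

**Lemma 8.** Uniformly in $r>2R$,
$$|\hat P(s,t)|\le C\exp\big(-c(|s|+|t|)^{d/(\alpha+1)}\big).$$

*Proof.* By symmetry and conjugation, we may assume that $s\ge|t|$ and that $s$ is large.

If $H$ is nonconstant, then $1-|\chi(y)|\ge cy^2$ for small $y$. By (2),
$$-\log|\hat P(s,t)|\ge\lambda\int\big(1-|\chi(sg(x))|\big)dx\ge cs^\delta.$$

If $H$ is constant, then $H=1$ and $-\log|\hat P|=\lambda\int(1-\cos F)$, where
$$F(x)=(s+t)\,g(x-v)+s\big(g(x-u)-g(x-v)\big).$$
Restrict to the cone where $x-u$ makes an angle at most $\pi/3$ with $u-v$. With $\ell=|x-u|$, we have $\ell+r/2\le|x-v|\le\ell+r$ there. For $\ell\ge R$ it follows that $c_1F_0(\ell)\le F(x)\le C_1F_0(\ell)$, where
$$F_0(\ell)=(s+t)(\ell+r)^{-\alpha}+s\,\ell^{-\alpha}\min(1,r/\ell).$$
The function $F_0$ is continuous and decreases to zero. It satisfies $F_0(2\ell)\ge2^{-\alpha-1}F_0(\ell)$ and $F_0(\ell)\ge s\ell^{-\alpha-1}$.

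Choose $\ell_*>R$ with $F_0(\ell_*)=1/C_1$. Then $\ell_*\ge cs^{1/(\alpha+1)}$. On the part of the cone with $\ell_*\le\ell\le2\ell_*$ we have $c\le F\le1$, and this part has volume $c\ell_*^d$. ∎

By Lemma 8, $(X,Y)$ has a density that is bounded uniformly in $r$. Write it as $q(x,y)\varphi(x)\varphi(y)$.

Since $|\chi(y)-1|\le\min(2,|y|)$, splitting into the two half-spaces gives $|\Delta(s,t)|\le C\gamma(1+|s|)(1+|t|)$. By Taylor's formula,
$$\Big|e^\Delta-\sum_{n<N}\frac{\Delta^n}{n!}\Big|\le|\Delta|^N\max(1,|e^\Delta|).$$
Multiply by $|\hat\mu(s)\hat\mu(t)|$ and use (4), Lemma 8 and Fourier inversion. For each fixed $N$ we get
$$\varphi(x)\varphi(y)\,\Big|q-1-\sum_{n=1}^{N-1}q_n\Big|(x,y)\le C_N\gamma^N\quad\text{a.e.}\tag{11}$$

Fix an integer $M>8/\delta$. Let $N=2M+2$ and
$$\Omega=\{(x,y):\varphi(x)\ge\gamma^M,\ \varphi(y)\ge\gamma^M\}.$$
For $0<z\le1$, split according to whether $X\le z^{-1/2}$. By (4),
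$$P(\varphi(X)<z)\le z^{1/2}+Cz^{\delta/2}\le Cz^{\delta/2}.\tag{12}$$
So $\Omega^c$ has probability $O(\gamma^{M\delta/2})$ under both the joint law and $\mu\otimes\mu$.

We have $I(X;Y)=\int\Psi(q)\,d\mu\otimes\mu$, where $\Psi(q)=q\log q-q+1$.

*On Ω.* By (11), $q-1$ differs from $\sum_{1\le n<N}q_n$ by $O(\gamma^2)$. Lemmas 6 and 7 then give
$$\gamma^{-1}(q-1)1_\Omega\to p\,\Xi\quad\text{in }L^2(\mu\otimes\mu).$$
The ratio $\Psi(q)/(q-1)^2$ lies in $[0,1]$ and tends to $\frac12$ as $q\to1$. Hence
$$\gamma^{-2}\int_\Omega\Psi(q)\,d\mu\otimes\mu\ \longrightarrow\ \frac{p^2}2\|\Xi\|^2=p^2(J_{aa}J_{bb}+J_{ab}^2).$$

*On $\Omega^c$.* Since the joint density is bounded,
$$\log_+q(X,Y)\le C+\log_+\frac1{\varphi(X)}+\log_+\frac1{\varphi(Y)}.$$
By (12), the right side has a second moment bounded uniformly in $r$. Using $0\le\Psi(q)\le1+q\log_+q$ and Cauchy–Schwarz under the joint law,
$$\int_{\Omega^c}\Psi(q)\,d\mu\otimes\mu\le C\gamma^{M\delta/4}=o(\gamma^2).$$
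This proves (i). ∎

## 7. Proof of Theorem 1(ii)

Now $\theta=1$ and $H$ is nonconstant, so $\kappa<1$. For $F\in L^2(\nu)$, with $F(0)=0$, put $GF(x)=EF(Hg(x))$. Define an operator $B$ on $L^2(\nu)$ by
$$\langle F,B\tilde F\rangle_\nu=\lambda\int GF(x-u)\,G\tilde F(x-v)\,dx.$$
Its norm is the quantity used in [8]. Applying (5) to the marked Poisson process gives, for bounded $f,\tilde f$,
$$\operatorname{Cov}\big(f(X),\tilde f(Y)\big)=\sum_{n\ge1}T_n,\qquad T_n=\frac1{n!}\langle f_n,B^{\otimes n}\tilde f_n\rangle_{\nu^n}.\tag{13}$$

**Lemma 9.** There is $\beta\in(0,1)$ such that $\|B\|\le\beta$ for all $r>2R$.

*Proof.* By Cauchy–Schwarz,
$$(EF(Hw))^2\le EH^{\delta/2}\cdot E[H^{-\delta/2}F(Hw)^2;H>0].$$
Chebyshev's association inequality, under the law of $H$ tilted by $H^{\delta/2}$, gives
$$EH^{\delta/2}\cdot E[H^{\delta/2};H>y]\le\kappa\,E[H^\delta;H>y].$$
Substituting $t=Hw$, we obtain
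$$\int_0^{w_0}(EF(Hw))^2\frac{dw}{w^{1+\delta}}\le\kappa\int_0^\infty F(t)^2E[H^\delta;H>t/w_0]\frac{dt}{t^{1+\delta}}=\kappa\int_0^{w_0}E[F(Hw)^2]\frac{dw}{w^{1+\delta}}.$$

Equivalently, the integral of $\operatorname{Var}F(Hw)$ is at least $1-\kappa$ times the integral of $E[F(Hw)^2]$. In this form the inequality survives, with a smaller positive constant, when the measure is replaced by a comparable one. So (2) gives $\beta\in(0,1)$ with
$$\int_{|x|>R}(GF)^2\le\beta^2\int_{|x|>R}G(F^2).$$

Let $\omega(x)=1$ for $|x|\le R$ and $\omega(x)=1/\beta$ otherwise. Using Jensen's inequality inside the ball, we get $\|\omega\,GF\|_{L^2(\lambda dx)}\le\|F\|_{L^2(\nu)}$. Since $r>2R$, we have $\omega(x-u)\,\omega(x-v)\ge1/\beta$ everywhere. Cauchy–Schwarz finishes the proof. ∎

By (6), each $T_n$ extends to a bounded bilinear form on $L^2(\mu)$. On exponentials it equals $\hat\mu(s)\hat\mu(t)\Delta^n/n!$. Exponentials span a dense subspace, so $T_n$ has kernel $q_n$.

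Let $f,\tilde f$ be bounded and centred, with variance at most 1. Take $N=\lceil2\log\gamma/\log\beta\rceil=O(\log(1/\gamma))$. Use Lemma 7 for $n<N$, and Lemma 9 together with (6) for $n\ge N$:
$$\sum_{n\ge2}|T_n|\le\sum_{2\le n<N}(Cn^C\gamma)^n+\beta^N=O(\gamma^2).$$
Lemma 6 gives the asymptotics of $T_1$. This proves the uniform expansion for bounded functions, and density extends it to $L^2(\mu)$.

On the span of $a,b$, the operator with kernel Ξ has norm $\sqrt{J_{aa}J_{bb}}+|J_{ab}|$. Indeed, it multiplies $a/\sqrt{J_{aa}}\pm b/\sqrt{J_{bb}}$ by $J_{ab}\pm\sqrt{J_{aa}J_{bb}}$. It vanishes on the orthogonal complement. This gives the asymptotics of $\rho(r)$. ∎

**Proof of Corollary 2.** Here $Ee^{-sX}=e^{-\Lambda s^\delta}$, so $X$ is $\Lambda^{1/\delta}$ times a standard positive stable variable. Hence $J_{aa}$, $\Lambda^{1/\delta}J_{ab}$ and $\Lambda^{2/\delta}J_{bb}$ depend only on δ.

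For $\delta=\frac12$,
$$\varphi(x)=\frac{\Lambda}{2\sqrt\pi}\,x^{-3/2}e^{-\Lambda^2/(4x)}.$$
The variable $U=\Lambda^2/(4X)$ is Gamma($\frac12$), with first four moments $\frac12,\frac34,\frac{15}8,\frac{105}{16}$. The scores are $a=1-2U$ and $b=(6U-4U^2)/\Lambda^2$. Therefore
$$J_{aa}=2,\qquad J_{ab}=6/\Lambda^2,\qquad J_{bb}=42/\Lambda^4.$$
For planar Rayleigh fading with $\alpha=4$, we have $\Lambda=\lambda p\pi^2/2$. ∎

## 8. Proof of Theorem 3

Put $L=\alpha\log(1/r)$ and fix $\tau\in(0,\frac14)$. Constants may now depend on τ. Call a quantity *negligible* if it is $O(e^{-cL})$.

**Logarithmic coordinates.** The image of $\lambda dx$ under $g$ is $c_0w^{-1-\delta}dw$ for a constant $c_0$, and $\nu(dt)=c_0EH^\delta\,t^{-1-\delta}dt$. Identify $F\in L^2(\nu)$ with
$$\psi(y)=(c_0EH^\delta)^{1/2}e^{-\delta y/2}F(e^y).$$
Identify a radial $U\in L^2(\lambda dx)$ with $c_0^{1/2}e^{-\delta y/2}U(x)$, where $y=-\alpha\log|x|$. Both maps are isometries onto $L^2(\mathbb R)$. In these coordinates,
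$$G=\sqrt\kappa\,\mathcal K,\qquad \mathcal K\psi(y)=E\psi(y+\xi),$$
where ξ has the tilted law of $\log h$. In particular $\|B\|\le\kappa$ for every $r$.

The variable ξ has exponential tails and variance $\sigma^2$. Let ζ be the difference of two independent copies of ξ. Then $\mathcal K\mathcal K^*\psi(y)=E\psi(y+\zeta)$.

**Upper bound.** Let $f,\tilde f$ be bounded and centred, with variance 1. Put $m=\|f_1\|_{L^2(\nu)}$ and $\tilde m=\|\tilde f_1\|_{L^2(\nu)}$. We first remove two kinds of regions from
$$T_1=\lambda\int Gf_1(x-u)\,G\tilde f_1(x-v)\,dx.$$

*Far region.* By Lemma 4, $|f_1(t)|\le Ct$ for small $t$. So the corresponding ψ has negligible norm on $\{y<-\tau L\}$. Since $P(\xi>\tau L)$ is negligible, $\mathcal K\psi$ has negligible norm on $\{y<-2\tau L\}$.

*Near region.* The set $\{y>(1+\tau)L\}$ around $u$ is the ball of radius $r^{1+\tau}$. It covers a fraction $O(r^{\tau(d-1)})$ of every sphere centred at $v$. Since $G\tilde f_1(\cdot-v)$ is radial about $v$ and $d\ge2$, its norm on this ball is negligible.

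The same statements hold with $u$ and $v$ exchanged. With $I_L=[-2\tau L,(1+\tau)L]$, Cauchy–Schwarz gives
$$|T_1|\le\kappa\,\|1_{I_L}\mathcal K\|^2\,m\tilde m+\text{negligible}.$$

Let $y_0$ be the midpoint of $I_L$. Put $\ell=(1+5\tau)L$ and $w(y)=\cos(\pi(y-y_0)/\ell)$. Then $w\ge c$ on $I_L$, and $w\ge0$ within distance $\tau L$ of $I_L$. Since ζ is symmetric, for $y\in I_L$,
$$E\big[(w1_{I_L})(y+\zeta)\big]\le w(y)\,E\cos(\pi\zeta/\ell)+P(|\zeta|>\tau L).$$
The Schur test therefore yields
$$\|1_{I_L}\mathcal K\|^2=\|1_{I_L}\mathcal K\mathcal K^*1_{I_L}\|\le1-\frac{\pi^2\sigma^2}{\ell^2}+o(L^{-2}).$$

By (6), the terms $n\ge2$ in (13) sum to at most $\kappa^2\sqrt{(1-m^2)(1-\tilde m^2)}$. We have $\kappa^2<\kappa$ and $m\tilde m+\sqrt{(1-m^2)(1-\tilde m^2)}\le1$. Hence
$$\rho(r)\le\kappa\Big(1-\frac{\pi^2\sigma^2}{(1+5\tau)^2L^2}\Big)+o(L^{-2}).\tag{14}$$

**Lower bound.** Now put $\ell=(1-2\tau)L$. Let $\psi(y)=\sin(\pi(y-\tau L)/\ell)$ on $[\tau L,(1-\tau)L]$, and $\psi=0$ elsewhere. Let $f\in L^2(\nu)$ correspond to ψ, so that $\|f\|_{L^2(\nu)}^2=\ell/2$.

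The function $f$ is bounded and Lipschitz. It vanishes on $[0,T]$, where $T=e^{\tau L}$, and satisfies $|f(t)|\le Ct^{\delta/2}$ and $|f'(t)|\le Ct^{\delta/2-1}$. For $0\le x\le t$, both $|f(x)|$ and $|f(t+x)-f(t)|$ are therefore at most $CT^{-\delta/4}x^{3\delta/4}$. (The second quantity vanishes unless $t\ge T/2$.) By symmetry, for all $x,t\ge0$,
$$|f(x+t)-f(x)-f(t)|\le CT^{-\delta/4}\min(x,t)^{3\delta/4}.$$
Consequently
$$\int E\big(f(X+t)-f(X)-f(t)\big)^2\nu(dt)\le CT^{-\delta/2}EX^{\delta/2},$$
which is negligible by (4).

It follows that $\|f_1-f\|_{L^2(\nu)}$ is negligible. By (6) and the Poincaré inequality in (5), so are $\operatorname{Var}f(X)-\ell/2$ and the sum of the terms $n\ge2$ in (6). Up to a negligible error, $\operatorname{Cov}(f(X),f(Y))$ thus equals
$$\langle f,Bf\rangle_\nu=\|Gf\|^2-\tfrac12\|Gf(\cdot-u)-Gf(\cdot-v)\|^2\ge\|Gf\|^2-\tfrac12r^2\|\nabla Gf\|^2,$$
with norms in $L^2(\lambda dx)$.

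The function $U(x)=f(|x|^{-\alpha})$ vanishes for $|x|<r^{1-\tau}$, and $|\nabla U|\le C|x|^{-d/2-1}$. By scaling and Minkowski's inequality,
$$r\|\nabla Gf\|\le r\,E\big[H^{(d-2)/(2\alpha)};H>0\big]\,\|\nabla U\|\le Cr^\tau,$$
which is negligible. Finally,
$$\frac{\|Gf\|^2}{\kappa}=\|\psi\|^2-\tfrac12E\|\psi(\cdot+\zeta)-\psi\|^2\ge\|\psi\|^2-\sigma^2\|\psi'\|^2=\frac\ell2\Big(1-\frac{\pi^2\sigma^2}{\ell^2}\Big).$$
Dividing by the variance gives
$$\rho(r)\ge\kappa\Big(1-\frac{\pi^2\sigma^2}{(1-2\tau)^2L^2}\Big)-o(L^{-2}).$$
Combine this with (14), let $r\to0$, and then let $\tau\to0$. ∎

## 9. The excluded case

Theorem 1(i) includes $H\equiv1$, but Theorem 1(ii) does not, and that restriction cannot be dropped in general. Take $H\equiv1$ and $g(t)=t^{-\alpha}$. The Laplace functional of Φ gives
$$\operatorname{Corr}(e^{-sX},e^{-sY})=\frac{e^{V_s-W_s}-1}{e^{V_s}-1},$$
where $V_s=\lambda\int(1-e^{-sg})^2\to\infty$ as $s\to\infty$, and
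$$W_s=\frac\lambda2\int\big(e^{-sg(x-u)}-e^{-sg(x-v)}\big)^2dx\le\frac{\lambda r^2}2\int|\nabla e^{-sg}|^2=Cr^2s^{(d-2)/\alpha}.$$
For $d=1$ it follows that $\rho(r)=1$ at every distance, although $I(X;Y)\to0$. For $H\equiv1$ and $d\ge2$, the long-distance asymptotics of $\rho(r)$ are not determined here.
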